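\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{^{(n)}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}

\title{Convergent combinatorial structures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Granovsky studied random structures whose component counts
are distributed as independent random variables~$Z_j$, conditioned on
$\sum_{j=1}^n jZ_j=n$. When $\ex Z_j$ decays roughly like $j^{-1-q}$,
$q>0$, they proved a uniform local limit theorem for the weighted sums of
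the~$Z_j$, and deduced that a large structure consists of one giant
component together with small components counted by the
unconditioned~$Z_j$. We give a short, self-contained proof of both
theorems in their full generality. Integrating out the largest summand
expresses the local probability as an expectation, whose asymptotics
follow by dominated convergence.
\end{abstract}

\section{Introduction}

This paper is concerned with the sizes of the components of a large
random decomposable structure. For a structure of size~$n$, let $C_j\un$
count the components of size~$j$, and call
$C\un:=(C_1\un,\ldots,C_n\un)$ the component spectrum. We suppose that a
single sequence $Z=(Z_j,\,j\ge1)$ of independent random variables, with
values in $\mathbb{Z}_+$, describes the spectra of all sizes through the
Conditioning Relation
\begin{equation}\label{CR}
\law(C\un)=\law\bigl((Z_1,\ldots,Z_n)\bigm| T_{0n}=n\bigr),
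\qquad T_{bn}:=\sum_{j=b+1}^n jZ_j .
\end{equation}
Labelled structures lead to Poisson~$Z_j$, and multisets of unlabelled
objects to negative binomial~$Z_j$; many examples can be found in
Arratia, Barbour \& Tavar\'e~(2003).

If $\ex Z_j$ behaves like $j^{\alpha}$, the structure is called
expansive, logarithmic or convergent, according as $\alpha>-1$,
$\alpha=-1$ or $\alpha<-1$. In the convergent case $T_{0\infty}$ is
almost surely finite, and one expects the rare event $\{T_{0n}=n\}$ to be
caused by a single component of size nearly~$n$. Results of this kind
were obtained with generating functions by Mutafchiev~(1998), for
forests, and by Bell, Bender, Cameron \& Richmond~(2000), for labelled
and unlabelled structures. Barbour \& Granovsky~(2005)~[BG] established
the picture for a much wider class of distributions of the~$Z_j$. The
main difficulty is to show that
\begin{equation}\label{goal}
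\pr[T_{bn}=l]\sim\ex Z_l\quad\mbox{as } l\to\infty,
\qquad\mbox{uniformly in } 0\le b<l\le n .
\end{equation}
For this, [BG] derive a perturbed Stein recursion, use it to prove an
upper bound of the right order by induction, and then return to the
recursion to estimate about a dozen error terms.

Stufler~(2018, 2020) proved giant component theorems for labelled and
unlabelled Gibbs partitions. These include the classical Poisson and
negative binomial models, under a weaker regularity assumption, that of
subexponentiality. His proofs draw on the theory of subexponential
sequences, which goes back to Chover, Ney \& Wainger~(1973). As he points
out, Gibbs partitions do not include all structures
satisfying~\eqref{CR}, and we know of no earlier proof for general~$Z_j$
other than that of~[BG].

Here, we prove~\eqref{goal} directly. We write $T_{bn}$ as a sum of
independent pieces and integrate out the largest of them, which gives an
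exact formula $\pr[T_{bn}=l]=\ex W$. Since $T_{0\infty}$ is finite,
$W/\ex Z_l\to1$ almost surely. Since the largest piece is at least the
average of the non-zero pieces, $W/\ex Z_l$ is bounded by an exponential
function of the number of non-zero pieces, and this number has all
exponential moments. Dominated convergence now gives~\eqref{goal},
uniformity included. The argument needs no recursion and no results about
convolutions of heavy tailed distributions, and it is the same whether or
not the~$Z_j$ are Poisson.

The ingredients have precedents. Integrating out the largest summand is
the idea behind the simulation estimator of Asmussen \& Kroese~(2006) for
tail probabilities; its relative error was shown to vanish by Hartinger
\& Kortschak~(2009), and Chan \& Kroese~(2011) treat summands with
different distributions. Our~$W$ is a local version of this estimator.
The bound of the maximum by the average is used in the same spirit by
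Bloznelis~(2019, proof of Theorem~5), to dominate the local probabilities
of randomly stopped sums of identically distributed variables. Passing
from local asymptotics to total variation convergence by deleting the
largest summand is also familiar; see Armend\'ariz \& Loulakis~(2011) and
Stufler~(2018). What is added here is the observation that, if the limit
is taken outcome by outcome inside the exact formula, these devices are
enough for the full theorems of~[BG].

\section{Results}

We use the setting and notation of~[BG]. Let
\[
a_j:=\ex Z_j=j^{-1-q}\lambda(j),\qquad q>0,\quad\lambda(j)>0 .
\]
Suppose that $Z_j=\sum_{k=1}^{r_j}Z_{jk}$, where the $Z_{jk}$ are
independent, take values in~$\mathbb{Z}_+$, and have distributions not
depending on~$k$; the choice $r_j=1$ is allowed. Define $\e_{js}$ by
\begin{equation}\label{Zdist}
r_j\pr[Z_{j1}=1]=a_j(1-\e_{j1}),\qquad
r_j\pr[Z_{j1}=s]=a_j\e_{js},\quad s\ge2 .
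\end{equation}
Computing the mean shows that $\e_{j1}=\sum_{s\ge2}s\e_{js}$. Values
greater than one are required to be rare, in the sense that, for some
non-negative sequences $\e(j)$ and~$\gamma_s$,
\begin{gather}
\e_{js}\le\e(j)\gamma_s,\qquad j\ge1,\ s\ge2;\label{E1}\\
G:=\sum_{s\ge2}s\gamma_s<\infty,\qquad\lim_{j\to\infty}\e(j)=0;
   \label{E2}\\
\sum_{s\ge2}L_ss^{1+q}\gamma_s<\infty,\qquad
   L_s:=\sup_{l\ge s}\frac{\lambda(\lfloor l/s\rfloor)}{\lambda(l)}.
   \label{E3}
\end{gather}
The conditions on~$\lambda$, all of which hold if it is slowly varying,
are
\begin{gather}
\max_{1\le s\le l}\lambda(s)=o(l^\beta)\quad\mbox{for every }\beta>0;
   \label{L1}\\
L:=\sup_{l\ge2}\ \max_{l/2\le m\le l}\frac{\lambda(m)}{\lambda(l)}<\infty;
   \label{L2}\\
\lim_{l\to\infty}\frac{\lambda(l-t)}{\lambda(l)}=1
   \quad\mbox{for every }t\ge1.\label{L3}
\end{gather}
Condition~\eqref{L2} is given in the form in which [BG] use it. Its
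statement in their arXiv text contains a misprint; see
Remark~\ref{misprint}. By~\eqref{L1},
\[
A:=\sum_{j\ge1}a_j<\infty ,
\]
so that almost surely only finitely many~$Z_j$ are non-zero, and
$T:=T_{0\infty}<\infty$.

The two theorems below are Theorems 2.1 and~2.2 of~[BG]. They are stated
there with the further hypothesis $\min_j\pr[Z_{j1}=0]>0$, and a remark
indicates how to modify the proofs so as to remove it. Our argument makes
no use of this hypothesis.

\begin{theorem}\label{LLT}
Under conditions \eqref{E1}--\eqref{L3},
\[
H(l):=\sup_{n\ge l}\ \max_{0\le b\le l-1}
   \bigl|a_l^{-1}\pr[T_{bn}=l]-1\bigr|\ \longrightarrow\ 0
   \quad\mbox{as } l\to\infty .
\]
\end{theorem}

In particular, $\pr[T_{0n}=n]>0$ for all large~$n$, so that \eqref{CR}
makes sense. For the second theorem, let $e(j)$ be the $j$th coordinate
vector in~$\mathbb{Z}^n$ if $1\le j\le n$, and let $e(j):=0$ if $j\le0$.
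The total variation distance between distributions on a countable set is
\begin{equation}\label{TV}
d_{TV}(P,Q):=\sup_B|P(B)-Q(B)|=1-\sum_c\min\bigl(P\{c\},Q\{c\}\bigr).
\end{equation}

\begin{theorem}\label{joint}
Let $Q_n:=\law\bigl((Z_1,\ldots,Z_n)+e(n-T_{0n})\bigr)$. Under conditions
\eqref{E1}--\eqref{L3},
\[
\lim_{n\to\infty}d_{TV}\bigl(\law(C\un),Q_n\bigr)=0 .
\]
\end{theorem}

As soon as $n>2T$, the vector defining~$Q_n$ consists of the components
counted by~$Z$ and one more, of size $n-T$, which is larger than all the
others. The consequences noted in~[BG] can thus be read off.

\begin{corollary}\label{cor}
Under the same conditions, the following hold as $n\to\infty$.

\noindent{\rm(a)} For fixed~$k$,
$\law(C_1\un,\ldots,C_k\un)\to\law(Z_1,\ldots,Z_k)$. In particular, the
smallest component has size greater than~$k$ with probability tending to
$\prod_{j=1}^k\pr[Z_j=0]$.

\noindent{\rm(b)} The size~$Y_n$ of the largest component satisfies
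$\law(n-Y_n)\to\law(T)$. In particular,
$\pr[Y_n=n]\to\prod_{j\ge1}\pr[Z_j=0]$.

\noindent{\rm(c)} The number of components converges in distribution to
$1+\sum_{j\ge1}Z_j$.
\end{corollary}

\noindent{\bf Example.} If $Z_j\sim\Po(a_j)$ and $r_j=1$, then
$\e_{js}\le a_j^{s-1}/s!$ for $s\ge2$. Hence \eqref{E1}--\eqref{E3} hold,
with $\e(j)=a_j$ and $\gamma_s=A^{s-2}/s!$, whenever $A<\infty$ and $L_s$
grows at most geometrically. Uniform forests of labelled unrooted trees
have $a_j=j^{j-2}e^{-j}/j!$, for which $q=3/2$,
$\lambda(j)\to(2\pi)^{-1/2}$ and $A=1/2$. Corollary~\ref{cor}(b) then
gives the classical limit $e^{-1/2}$ of R\'enyi~(1959) for the
probability that such a forest is a tree.

\section{Proofs}

\subsection{The largest summand identity and the basic lemma}

Let $I$ be the set of pairs $i=(j,k)$ with $j\ge1$ and $1\le k\le r_j$,
in lexicographic order. Define
\[
X_i:=jZ_{jk},\qquad p_i(m):=\pr[X_i=m],\qquad N:=\#\{i\in I:X_i>0\}.
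\]
The $X_i$ are independent, their sum is~$T$, and $\sum_i\pr[X_i>0]\le A$.
Hence
\begin{equation}\label{moments}
\ex x^N=\prod_{i\in I}\bigl(1+(x-1)\pr[X_i>0]\bigr)
   \le\exp\{(x-1)A\}<\infty,\qquad x\ge1 .
\end{equation}

Given $0\le b<l\le n$, let $J:=\{(j,k)\in I:b<j\le n\}$, so that
$T_{bn}=\sum_{i\in J}X_i$. For $i\in J$, put $S_i:=T_{bn}-X_i$ and
\[
B_i:=\bigcap_{h\in J,\ h<i}\{X_h<l-S_i\}\ \cap
     \bigcap_{h\in J,\ h>i}\{X_h\le l-S_i\}.
\]
The event $\{X_i=l-S_i\}\cap B_i$ says that $T_{bn}=l$ and that $i$ is
the first index at which $\max_{h\in J}X_h$ is attained. These events
therefore partition $\{T_{bn}=l\}$. Both $S_i$ and~$B_i$ are determined
by $(X_h,\,h\ne i)$, and conditioning on these variables gives
\begin{equation}\label{identity}
\pr[T_{bn}=l]=\ex W,\qquad\mbox{where}\quad
W:=\sum_{i\in J}p_i(l-S_i)\,\mathbf{1}_{B_i}.
\end{equation}

We shall collect the terms of~$W$ according to the value~$m$ of $l-S_i$.
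For $m\ge1$, \eqref{Zdist} gives $\sum_{i\in I}p_i(m)=u_m+v_m$, where
\[
u_m:=r_m\pr[Z_{m1}=1]\qquad\mbox{and}\qquad
v_m:=\sum_{s\ge2,\ s\mid m}a_{m/s}\,\e_{m/s,s}
\]
are the contributions of the pairs $(j,k)$ with $j=m$ and with $j\ne m$,
respectively. The hypotheses translate into the following properties of
these two sequences.

\begin{lemma}\label{basic}
Suppose that \eqref{E1}--\eqref{L3} hold.

\noindent{\rm(a)} For each fixed $t\ge0$, $u_{l-t}/a_l\to1$ and
$v_{l-t}/a_l\to0$ as $l\to\infty$.

\noindent{\rm(b)} There are constants $K,D\ge1$ such that
$u_m+v_m\le KD^da_l$ whenever $d\in\mathbb{Z}_+$ and
$2^{-d}l\le m\le l$.
\end{lemma}

\begin{proof}
We have $|u_m/a_m-1|=\e_{m1}\le G\e(m)\to0$. If $s$ divides~$m$, then
$a_{m/s}\le L_ss^{1+q}a_m$ by the definition of~$L_s$, and so
\[
\frac{v_m}{a_m}\le\sum_{s\ge2,\ s\mid m}L_ss^{1+q}\gamma_s\,\e(m/s)
   \longrightarrow0,
\]
by \eqref{E2}, \eqref{E3} and dominated convergence. Since
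$a_{l-t}/a_l\to1$ by~\eqref{L3}, this proves~(a). It also shows that
$K:=\sup_m(u_m+v_m)/a_m$ is finite.

By~\eqref{L2}, $a_m\le Da_{m'}$ whenever $m\le m'\le2m$, with
$D:=2^{1+q}L$. If $2^{-d}l\le m\le l$, then $l$ can be reached from~$m$
in $d$ such steps, so that $a_m\le D^da_l$. This proves~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{LLT}}

It is enough to show that $a_l^{-1}\ex W\to1$ for every choice of
sequences $b=b(l)$ and $n=n(l)$ with $0\le b<l\le n$. We do so by
dominated convergence. Note that $N$ and~$T$ do not depend on $l$, $b$
or~$n$.

\medskip\noindent{\it Domination.}
On~$B_i$, the sum~$S_i$ has at most $N$ non-zero terms, none of which
exceeds $l-S_i$. Thus $S_i\le N(l-S_i)$, and hence
\[
2^{-N}l\le\frac{l}{N+1}\le l-S_i\le l .
\]
By Lemma~\ref{basic}(b), the terms of~$W$ having any one value of $l-S_i$
therefore add up to at most $KD^Na_l$. There are at most $N+1$ such
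values, because $S_i=T_{bn}$ whenever $X_i=0$. It follows that
\[
0\le W/a_l\le K(N+1)D^N\le K(2D)^N,
\]
and the right hand side is integrable, by~\eqref{moments}.

\medskip\noindent{\it Convergence.}
Fix an outcome for which $T<\infty$, and let $l>2T$. Then $l-S_i>T$ for
every $i\in J$, so all the events~$B_i$ occur. Put $j^*:=l-T_{bn}>T$. We
have $b<j^*\le n$: if $T_{bn}=0$, then $j^*=l$, and otherwise
$b<T_{bn}\le T<j^*\le l$.

Any pair $i=(j,k)\in J$ with $j>T$ has $X_i=0$, and hence $l-S_i=j^*$. So
the pairs in~$J$ satisfying $j=l-S_i$ are precisely $(j^*,k)$,
$1\le k\le r_{j^*}$, and they contribute $u_{j^*}$ to~$W$. Of the other
pairs, those with $S_i=t$ contribute at most $v_{l-t}$. Therefore
\[
u_{l-T_{bn}}\ \le\ W\ \le\ u_{l-T_{bn}}+\sum_{t=0}^Tv_{l-t}.
\]
Since $T_{bn}$ stays in the finite set $\{0,1,\ldots,T\}$,
Lemma~\ref{basic}(a) shows that $W/a_l\to1$. This holds almost surely,
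and the theorem follows from~\eqref{identity}. \qed

\begin{remark}
Condition~\eqref{L1} and the positivity of~$q$ serve only to make $A$
finite, both here and in the next section. The theorems therefore remain
true without~\eqref{L1}, and for $q=0$ as well, provided that
$\sum_ja_j<\infty$. An example is given by Poisson~$Z_j$ with
$a_j=1/\{j\log^2(j+1)\}$.
\end{remark}

\begin{remark}\label{misprint}
In the arXiv text of~[BG], the maximum in~\eqref{L2} is printed as
$\max_{l/2<t\le l}\lambda(l-t)/\lambda(l)$, which involves the undefined
value~$\lambda(0)$. It is~\eqref{L2} that is applied in their proofs,
starting with the first estimate for their Lemma~3.1, and that follows
from slow variation, as they assert. (By~\eqref{L3}, it is immaterial
whether the endpoint $m=l/2$ is included.)

The correction is necessary. To see this, put $l_k:=2^{k^3}$ for $k\ge2$.
Let $\log\lambda$ take the values $k^2$, $(k+1)^2$, $k^2$, $(k+1)^2$ at
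the points $l_k-2k^2$, $l_k-k^2$, $l_k$, $l_k+k^2$, be linear between
successive points, and be constant to the left of the first. Then
\eqref{L1} and~\eqref{L3} hold. Also $\lambda(m)\le\lambda(l)$ for
$m\le l/2$, which gives the printed condition and $L_s\le1$. Thus
$Z_j\sim\Po(a_j)$ satisfies \eqref{E1}--\eqref{E3}. But, for $l=l_k$,
\[
a_l^{-1}\pr[T_{0l}=l]\ \ge\ e^{-A}a_{k^2}\,a_{l-k^2}/a_l
   \ \ge\ e^{-A}k^{-2-2q}e^{2k+1}\ \longrightarrow\ \infty .
\]
\end{remark}

\subsection{Proof of Theorem~\ref{joint}}

Fix an integer $M\ge1$, and let $F$ be the finite set of sequences
$y\in\mathbb{Z}_+^\infty$ with $t(y):=\sum_jjy_j\le M$. For $y\in F$ and
$n>2M$, put
\[
m:=n-t(y)>M,\qquad y\un:=(y_1,\ldots,y_n)+e(m).
\]
The vectors $y\un$, $y\in F$, are spectra of total size~$n$. They are
distinct, since their first $M$ coordinates determine~$y$. By the
definition of~$Q_n$,
\begin{equation}\label{lowerQ}
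Q_n\{y\un\}\ge\pr[Z=y].
\end{equation}
Next, $y_m=0$, and
\[
\pr[Z_m=1]=u_m\,\pr[Z_{mk}=0\mbox{ for }2\le k\le r_m]
   \ge u_m\,\pr[Z_m=0].
\]
The Conditioning Relation thus gives
\begin{equation}\label{lowerC}
\pr[C\un=y\un]
   \ge\frac{u_m\prod_{j=1}^n\pr[Z_j=y_j]}{\pr[T_{0n}=n]}
   \ge\frac{u_{n-t(y)}}{\pr[T_{0n}=n]}\,\pr[Z=y].
\end{equation}
The last fraction tends to~$1$, by Lemma~\ref{basic}(a) and
Theorem~\ref{LLT}. Keeping only the terms $c=y\un$, $y\in F$, in the sum
in~\eqref{TV}, we obtain from \eqref{lowerQ} and~\eqref{lowerC} that
\[
\limsup_{n\to\infty}d_{TV}\bigl(\law(C\un),Q_n\bigr)
   \le1-\sum_{y\in F}\pr[Z=y]=\pr[T>M].
\]
Since $T<\infty$ almost surely, letting $M\to\infty$ completes the
proof. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}

\item I.~Armend\'ariz \& M.~Loulakis (2011). Conditional distribution of
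heavy tailed random variables on large deviations of their sum.
{\it Stochastic Process.\ Appl.}~{\bf121}; arXiv:0912.1516.

\item R.~Arratia, A.~D.~Barbour \& S.~Tavar\'e (2003). {\it Logarithmic
Combinatorial Structures: a Probabilistic Approach}. European
Mathematical Society, Z\"urich.

\item S.~Asmussen \& D.~P.~Kroese (2006). Improved algorithms for rare
event simulation with heavy tails. {\it Adv.\ Appl.\ Probab.}~{\bf38},
545--558.

\item A.~D.~Barbour \& B.~L.~Granovsky (2005). Random combinatorial
structures: the convergent case. {\it J.~Combin.\ Theory Ser.~A}
{\bf109}, 203--220; arXiv:math/0305031.

\item J.~P.~Bell, E.~A.~Bender, P.~J.~Cameron \& L.~B.~Richmond (2000).
Asymptotics for the probability of connectedness and the distribution of
number of components. {\it Electron.\ J.~Combin.}~{\bf7}, R33.

\item M.~Bloznelis (2019). Local probabilities of randomly stopped sums
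of power law lattice random variables. {\it Lith.\ Math.~J.}~{\bf59};
arXiv:1801.01035.

\item J.~C.~C.~Chan \& D.~P.~Kroese (2011). Rare-event probability
estimation with conditional Monte Carlo. {\it Ann.\ Oper.\ Res.}
{\bf189}, 43--61.

\item J.~Chover, P.~Ney \& S.~Wainger (1973). Functions of probability
measures. {\it J.~Analyse Math.}~{\bf26}, 255--302.

\item J.~Hartinger \& D.~Kortschak (2009). On the efficiency of the
Asmussen--Kroese-estimator and its application to stop-loss transforms.
{\it Bl\"atter DGVFM} {\bf30}, 363--377.

\item L.~Mutafchiev (1998). The largest tree in certain models of random
forests. {\it Random Structures Algorithms} {\bf13}, 211--228.

\item A.~R\'enyi (1959). Some remarks on the theory of trees.
{\it Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.}~{\bf4}, 73--85.

\item B.~Stufler (2018). Gibbs partitions: the convergent case.
{\it Random Structures Algorithms} {\bf53}; arXiv:1609.08859.

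\item B.~Stufler (2020). Unlabelled Gibbs partitions. {\it Combin.\
Probab.\ Comput.}~{\bf29}; arXiv:1610.01401.

\end{list}

\end{document}
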